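\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Condensation of the parabolic Anderson model]{Condensation of the parabolic Anderson model with colored noise on compact manifolds}
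\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60H15; Secondary 37H15, 58J65, 82B44}
\keywords{Stochastic heat equation on manifolds, Lyapunov exponent, intermittency, localization, Robin mass, spectral zeta function}

\begin{document}

\begin{abstract}
  We determine where the solution of the \textit{parabolic Anderson model} on a
  closed Riemannian manifold is located when the noise is strong. The noise is
  white in time with spatial covariance $(-\Delta)^{-\alpha}$. The answer is
  given by a global invariant, the regular part $m$ of this covariance on the
  diagonal. For $d/2-1/4<\alpha<d/2$, the second term of the almost sure
  Lyapunov exponent is a multiple of $\min m$, and the solution condenses at the
  minima of $m$. For $d/2-1<\alpha<d/2$, the second term of each integer moment
  exponent is a multiple of $\max m$, and the moments are carried by peaks at
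  the maxima of $m$. On a surface of negative Euler characteristic these two
  locations are disjoint, for every metric and every $\alpha$ outside a discrete
  set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we study the \textit{parabolic Anderson model} (PAM) on a closed
Riemannian manifold, driven by the intrinsic colored noise that Chen, Ouyang and
Vickery~\cite{COV23} introduced on the flat torus. They asked which geometric or
topological features of the space affect the solution, and what new effects
these features produce. We answer this question for strong noise. We identify a
function on the manifold that gives the first geometric term in the Lyapunov
exponents and decides where the solution is located. The effect cannot be seen
on a flat torus, where this function is constant.

To be precise, let $M$ be a smooth, closed, connected Riemannian manifold of
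dimension $d\ge 2$ and volume $|M|$. Let $G(t,x,y)$ be the heat kernel of
$\frac12\Delta$, and set $p(t,x)\coloneqq(2\pi t)^{-d/2}e^{-|x|^2/(2t)}$, where
$x$ is a vector of $\R^d$ or a distance. Given $\rho\ge0$ and $\alpha>0$, the
noise $\dot W$ is centered Gaussian, white in time, and has spatial covariance
\begin{align}\label{E:f}
  f(x,y)\coloneqq\frac{\rho}{|M|}+\frac1{\Gamma(\alpha)}\int_0^\infty
  t^{\alpha-1}\left(G(2t,x,y)-\frac1{|M|}\right)\ud t .
\end{align}
This kernel acts as $\rho$ on constants and as $(-\Delta)^{-\alpha}$ on
functions of mean zero. The PAM is the It\^o equation
\begin{align}\label{E:PAM}
  \partial_tu(t,x)=\tfrac12\Delta u(t,x)+\lambda\,u(t,x)\dot W(t,x),
  \qquad u(0,\cdot)=\mu,
\end{align}
where $\lambda>0$ and $\mu$ is a finite, nonnegative, nonzero measure.

\begin{assumption}[Dalang's condition]\label{A:Dalang}
  Throughout the paper,
  \begin{align*}
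    \tfrac d2-1<\alpha<\tfrac d2,\qquad\text{that is,}\qquad
    \beta\coloneqq d-2\alpha\in(0,2).
  \end{align*}
\end{assumption}

The lower bound on $\alpha$ is Dalang's condition, under which~\eqref{E:PAM} has
a unique mild solution~\cite[Theorem~1.1]{CNO26}. The upper bound says that $f$
is singular on the diagonal. The singularity is that of the Riesz kernel
$\kappa|x|^{-\beta}$ on $\R^d$, where
$\kappa\coloneqq\Gamma(\beta/2)/(4^\alpha\pi^{d/2}\Gamma(\alpha))$.

\begin{definition}
  The \textit{Robin mass} of the noise is the function
  \begin{align*}
    m(x)\coloneqq\lim_{y\to x}\left(f(x,y)-\kappa\dist(x,y)^{-\beta}\right),
    \qquad x\in M.
  \end{align*}
\end{definition}

By Lemma~\ref{L:Mass} below, $m$ is well defined and continuous. Up to the
constant $\rho/|M|$, it is the analytically continued local zeta function of
$-\Delta$ evaluated at $\alpha$. It depends on the whole manifold and not only
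on the metric near $x$.

We describe the solution by its total mass and its normalized profile,
\begin{align*}
  U(t)\coloneqq\int_Mu(t,x)\,\ud x\qquad\text{and}\qquad
  \pi_t(\ud x)\coloneqq\frac{u(t,x)\,\ud x}{U(t)} .
\end{align*}
The \textit{almost sure} and the \textit{moment Lyapunov exponents} are
\begin{align*}
  \gamma_0(\lambda)\coloneqq\lim_{t\to\infty}\frac1t\log U(t)
  \qquad\text{and}\qquad
  \gamma_n(\lambda)\coloneqq\lim_{t\to\infty}\frac1t\log\E\left[U(t)^n\right],
  \quad n=2,3,\dots
\end{align*}
We will see that these limits exist, are deterministic, and do not depend on
$\mu$. Let $\gamma_0^*$ and $\gamma_n^*$ be the corresponding constants for
$\R^d$ with covariance $\kappa|x|^{-\beta}$ and $\lambda=1$;
see~\eqref{E:gamma0} and~\eqref{E:gamman}. They depend only on $d$ and $\alpha$.

Our main result concerns the almost sure behavior of the solution.

\begin{theorem}\label{T:Main}
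  Suppose that $\beta<1/2$. Then the following statements hold.
  \begin{enumerate}
    \item As $\lambda\to\infty$,
      \begin{align}\label{E:Main}
        \gamma_0(\lambda)=\gamma_0^*\,\lambda^{\frac4{2-\beta}}
        -\frac{\lambda^2}{2}\min_Mm+o(\lambda^2).
      \end{align}
    \item Let $\cN$ be an open set containing all minimizers of $m$. There are
      deterministic numbers $\epsilon(\lambda)$, tending to $0$ as
      $\lambda\to\infty$, such that for every $\mu$,
      \begin{align*}
        \limsup_{T\to\infty}\frac1T\int_0^T\pi_t(M\setminus\cN)\,\ud t
        \le\epsilon(\lambda)\qquad\text{a.s.}
      \end{align*}
  \end{enumerate}
  For $1/2\le\beta<2$, formula~\eqref{E:Main} holds with the error term
  $O\big(\lambda^{\frac3{2-\beta}+\delta}\big)$, for every $\delta>0$.
\end{theorem}

\begin{remark}
  The leading term of $\gamma_0(\lambda)$ is thus the same on all manifolds of a
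  given dimension, for every $\beta\in(0,2)$. For $\beta\ge1/2$ our error term
  is larger than $\lambda^2$, and we do not prove almost sure condensation. The
  threshold $1/2$ comes from bounding the fluctuations of the free energy at
  time $t$ by $\sqrt t$, and we do not claim that it is optimal. When $\rho=0$,
  letting $\lambda\to\infty$ is equivalent to dilating $M$ at fixed $\lambda$,
  so the theorem also describes large manifolds at a fixed noise level.
\end{remark}

The moments are governed by the opposite extremum of $m$. Here we cover the
whole range of Assumption~\ref{A:Dalang}.

\begin{theorem}\label{T:Moments}
  Let $\beta\in(0,2)$ and let $n\ge2$ be an integer. As $\lambda\to\infty$,
  \begin{align}\label{E:Moments}
    \gamma_n(\lambda)=\gamma_n^*\,\lambda^{\frac4{2-\beta}}
    +\frac{n(n-1)}2\,\lambda^2\max_Mm+o(\lambda^2).
  \end{align}
  Moreover, if $\cN$ is an open set containing all maximizers of $m$, then for
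  some $c>0$ and all large $\lambda$,
  \begin{align}\label{E:Peaks}
    \lim_{t\to\infty}
    \frac{\E\left[U(t)^n\,\pi_t(M\setminus\cN)\right]}{\E\left[U(t)^n\right]}
    \le e^{-c\lambda}.
  \end{align}
\end{theorem}

Intermittency means that the moments are produced by rare realizations of the
noise. When $m$ is not constant, Theorems~\ref{T:Main} and~\ref{T:Moments} say
more: these realizations put their mass in a part of the manifold that a typical
solution leaves nearly empty. On surfaces, topology forces this to happen.

\begin{theorem}\label{T:Surface}
  Let $M$ be a closed surface that is not a round sphere, a round projective
  plane or a flat torus. In particular, $M$ may be any surface of negative Euler
  characteristic or a Klein bottle, with any metric. Then $m$ is non-constant
  for all $\alpha\in(0,1)$ outside a set that can accumulate only at $0$.
  Consequently, for all but finitely many $\alpha\in(3/4,1)$, the typical
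  solution and the moments condense on two disjoint compact sets.
\end{theorem}

Here is the reason behind the first two theorems. For large $\lambda$ the noise
acts on the small length scale $\lambda^{-2/(2-\beta)}$. On that scale, the
covariance near $x$ is the Riesz kernel plus the constant $m(x)$. Adding a
constant $c>0$ to the covariance multiplies the solution by an independent
factor
\begin{align*}
  \exp\left(\lambda\sqrt c\,B_t-\tfrac12\lambda^2c\,t\right),
\end{align*}
where $B$ is a Brownian motion. This factor has almost sure growth rate
$-\lambda^2c/2$, while its $n$-th moment grows at the rate
$\lambda^2c\,n(n-1)/2$. In both cases the region with the best rate takes over.

\begin{remark}
  For the moments, this reasoning becomes a semiclassical eigenvalue problem.
  There is no such description of $\gamma_0$, and the term we want is a small
  correction to a quantity that is not explicit. Furthermore, Brownian motion
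  read in a chart is in general singular with respect to Wiener measure, and the
  covariance is infinite on the diagonal, so one cannot compare with $\R^d$ path
  by path. Our main tool is Proposition~\ref{P:Compare}. It shows that the free
  energy per unit time changes by $O(\varepsilon)$ when the metric is distorted
  by $\varepsilon$, uniformly in the time horizon and under constraints on the
  paths. We prove it by exchanging the curved and the flat model one time
  interval at a time.
\end{remark}

The PAM on curved spaces has been studied actively since~\cite{COV23}.
Well-posedness for measure data and exponential moment bounds were obtained
in~\cite{CO25} under nonpositive curvature and in~\cite{CNO26} on all closed
manifolds. Hyperbolic spaces are treated in~\cite{GO25}, and spaces with
sub-Gaussian heat kernels in~\cite{BCCK26}; see also the book~\cite{Tin26}, and
\cite{GLP26} for geometric terms in the total mass at small times. The long-time
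results in these works are estimates of moments. The almost sure behavior on
flat tori is studied in~\cite{GK24}, and Lacoin~\cite{Lac11} found the order of
the free energy on $\R^d$ for covariances with a Riesz tail. We are not aware of
an earlier result that locates the solution of~\eqref{E:PAM} on a manifold, or
that identifies a geometric term in its strong-noise Lyapunov exponents.

Several of our ingredients are borrowed. That the regular part of a Green's
function selects concentration points is familiar from critical elliptic
equations~\cite{Rey90}, and the term ``mass'' follows~\cite{Ste05}. We use
Kahane's inequality~\cite{Kah85,Sha16} and a convexity theorem of
W.-K.~Chen~\cite{Che23}. Deducing a rate of convergence for the free energy from
concentration is a standard device; see~\cite{AZ13}. The proof of
Theorem~\ref{T:Moments} uses classical methods for $N$-body
operators~\cite{Agm82}, and Theorem~\ref{T:Surface} rests on a theorem of Wang,
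Wyman and Xi~\cite{WWX23}.

Section~\ref{S:Prelim} collects heat kernel estimates and constructs $m$.
Section~\ref{S:Z} contains general facts on partition functions. The comparison
with the flat model is carried out in Section~\ref{S:Compare}.
Theorems~\ref{T:Main}, \ref{T:Moments} and~\ref{T:Surface} are proved in
Sections~\ref{S:Main}, \ref{S:Moments} and~\ref{S:Surface}, respectively.
Appendix~\ref{A:Step} contains the proof of Lemma~\ref{L:Step}. Constants
$c,C>0$ may depend on $M$, $\alpha$, $\rho$ and on parameters that have been
fixed. They do not depend on $\lambda$, except in Lemma~\ref{L:Exist}.

\section{Preliminary -- the heat kernel and the Robin mass}\label{S:Prelim}

Let $X$ be Brownian motion on $M$. For $0<t\le1$ we have the standard
bounds~\cite{Hsu02}
\begin{align}\label{E:Gauss}
  G(t,x,y)\le Ct^{-d/2}e^{-\frac{\dist(x,y)^2}{Ct}},\qquad
  P_x\Big(\sup_{s\le t}\dist(x,X_s)\ge r\Big)\le Ce^{-\frac{r^2}{Ct}} .
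\end{align}
For $t\ge1/2$, the kernel $G$ is bounded above and below by positive constants,
and it converges to $1/|M|$ exponentially fast. By the short-time expansion away
from the cut locus~\cite{Lud19}, there is $r_M>0$ such that
\begin{align}\label{E:Local}
  \left|\log\frac{G(t,x,y)}{p(t,\dist(x,y))}\right|
  \le C\left(t+\dist(x,y)^2\right)
  \quad\text{for $t\le r_M^2$ and $\dist(x,y)\le r_M$.}
\end{align}
We take $r_M$ so small that, in normal coordinates on any ball of radius
$r\le r_M$,
\begin{align}\label{E:Chart}
  \dist(x,y)=\left(1+O(r^2)\right)|x-y|,
\end{align}
and the density of the volume measure is $1+O(r^2)$.

\begin{lemma}\label{L:Mass}
  The function $F(x,y)\coloneqq f(x,y)-\kappa\dist(x,y)^{-\beta}$ extends
  continuously to $M\times M$, and
  \begin{align}\label{E:m}
    m(x)=F(x,x)=\frac\rho{|M|}+\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}
    \left(G(2t,x,x)-\frac1{|M|}-\frac1{(4\pi t)^{d/2}}\right)\ud t .
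  \end{align}
\end{lemma}
\begin{proof}
  Continuity off the diagonal is clear. Let $r=\dist(x,y)\le r_M$. Since
  $\kappa r^{-\beta}=\Gamma(\alpha)^{-1}\int_0^\infty t^{\alpha-1}p(2t,r)\,\ud t$,
  \begin{align*}
    F(x,y)=\frac\rho{|M|}+\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}
    \left(G(2t,x,y)-\frac1{|M|}-p(2t,r)\right)\ud t .
  \end{align*}
  For small $t$, \eqref{E:Local} gives
  $|G(2t,x,y)-p(2t,r)|\le C(t+r^2)p(2t,r)\le Ct^{1-d/2}$. The integrand is
  therefore $O(t^{\alpha-d/2})$ near $0$ and $O(t^{\alpha-1-d/2})$ near
  $\infty$, uniformly in $x$ and $y$. Both bounds are integrable by
  Assumption~\ref{A:Dalang}, and dominated convergence applies.
\end{proof}

In particular, for independent Brownian motions $X,X'$ with any starting points,
the mean of $\int_0^t|f(X_s,X_s')|\,\ud s$ is at most $Ct^{1-\beta/2}$ for
$t\le1$. By Khasminskii's lemma, this integral has exponential moments of every
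order, uniformly in the starting points. The same holds for two bridges of
duration one on $M$. Indeed, on each half of the time interval, the law of a
bridge has a bounded density with respect to Brownian motion started at the
nearer end. This also applies to the kernel $|x|^{-\beta}$ and a bridge from $0$
to $0$ in $\R^d$.

\section{Partition functions}\label{S:Z}

Consider a noise that is white in time with spatial covariance $c(x,y)$, and a
finite measure $P$ on paths over $[0,t]$. The \textit{partition function} $Z(P)$
is the Wiener chaos series whose $n$-th kernel, at times $s_1<\dots<s_n$, is the
image of $P$ under $X\mapsto(X_{s_1},\dots,X_{s_n})$. In all cases below the
series converges in every $L^q(\Omega)$. Equivalently, $Z(P)$ is the total mass
of the Gaussian multiplicative chaos on path space with reference measure $P$
and covariance $\int_0^tc(X_s,X'_s)\,\ud s$; see~\cite{Sha16}. It is nonnegative
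and linear in $P$, and
\begin{align}\label{E:FK}
  \E\left[Z(P)^n\right]=\int\exp\Big(\sum_{i<j}\int_0^tc(X^i_s,X^j_s)\,\ud s\Big)
  \,\ud P^{\otimes n}.
\end{align}
Iterating the mild form of~\eqref{E:PAM} gives $\int_Bu(t,x)\,\ud x=Z(P)$, where
$c=\lambda^2f$ and $P$ is the law of Brownian motion started from $\mu$,
restricted to $\{X_t\in B\}$.

\begin{lemma}\label{L:Negative}
  If $Z=Z(P)$ has mean one and all positive moments, then
  $\E[Z^{-q}]\le\E[Z^2]^{q(q+1)/2}$ for all $q>0$.
\end{lemma}
\begin{proof}
  Theorem~1 of~\cite{Che23} states that if $h$ is a convex function of a
  standard Gaussian vector and $\E e^{sh}<\infty$ for all $s>0$, then
  $\phi(s)=s^{-1}\log\E e^{sh}$ is convex on $\R$. Let $Z_N$ be the conditional
  expectation of $Z$ given the first $N$ coordinates of the noise in an
  orthonormal basis. It is a mixture of exponentials of linear forms, so
  $h=\log Z_N$ is convex. As $\phi(1)=0$, convexity gives
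  $\phi(-q)\ge-(q+1)\phi(2)$. This is the claim for $Z_N$. Conclude by Fatou's
  lemma and $\E Z_N^2\le\E Z^2$.
\end{proof}

Kahane's inequality~\cite{Kah85,Sha16} states that the total mass of a Gaussian
multiplicative chaos increases in convex order when its covariance increases
pointwise. We use it as follows. Let $Z_1(P)$ and $Z_2(P)$ be partition
functions over $[0,1]$ with covariances $c_1$ and $c_2$. Suppose that
$c_1\le c_2+b$ on $B\times B$, where $b\in\R$ and all paths stay in $B$. Then
\begin{align}\label{E:Kahane}
  \E\log Z_1(P)\ge\E\log Z_2(P)-b/2 .
\end{align}
To see this, add an independent Gaussian variable of variance $|b|$ to the
second field if $b\ge0$, and to the first field if $b<0$.

Conditioning the path on its positions at integer times leads to the following
objects.

\begin{definition}\label{D:Chain}
  A positive, jointly measurable random field $z(x,y)$ is \textit{regular} if
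  $\E[z(x,y)^q]\le K_q<\infty$ for every $q\in\R$ and all $(x,y)$ in its domain.
  A \textit{chain} of length $\tau$ is a random variable
  \begin{align*}
    Z=\int\prod_{k=1}^\tau z_k(x_{k-1},x_k)\,Q(\ud x),
  \end{align*}
  where $z_1,\dots,z_\tau$ are independent regular fields and $Q$ is a finite
  nonzero measure on \textit{skeletons} $x=(x_0,\dots,x_\tau)$.
\end{definition}

We write $\langle\cdot\rangle$ for the average under the probability measure
proportional to $\prod_kz_k\,\ud Q$. Let $Z^{(k)}$ be the chain with the factor
$z_k$ deleted, and let $\nu_k$ be the law of $(x_{k-1},x_k)$ under the
probability measure proportional to $\prod_{j\ne k}z_j\,\ud Q$. Then
\begin{align}\label{E:Delete}
  Z=Z^{(k)}\int z_k\,\ud\nu_k,\qquad
  \text{where $(Z^{(k)},\nu_k)$ is independent of $z_k$.}
\end{align}

\begin{lemma}\label{L:Chain}
  Let $q\ge2$. The following bounds hold with constants that depend only on $q$
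  and on the bounds in Definition~\ref{D:Chain}.
  \begin{enumerate}
    \item[(i)] $\Norm{\log Z-\log Z^{(k)}}_q\le C$.
    \item[(ii)] $\Norm{\log Z-\E\log Z}_q\le C\sqrt\tau$.
    \item[(iii)] For chains $Z_1,\dots,Z_N$ of length $\tau$ with any joint law,
      \begin{align*}
        \Big\|\log\sum_iZ_i-\max_i\E\log Z_i\Big\|_q\le CN^{1/q}\sqrt\tau .
      \end{align*}
    \item[(iv)] $\E\int g\,\ud\nu_k\le C\,\E\langle g(x_{k-1},x_k)\rangle$ for
      every deterministic $g\ge0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Put $\bar z=\int z_k\,\ud\nu_k$. Given the other fields, $\bar z^2$ and
  $\bar z^{-2}$ have means at most $K_2$ and $K_{-2}$, by Jensen's inequality.
  This proves~(i). The $k$-th martingale difference of $\log Z$ equals that of
  $\log Z-\log Z^{(k)}$, so (ii) follows from (i) and Burkholder's inequality.
  For~(iii), note that $\log\sum_iZ_i$ is within $\log N$ of $\max_i\log Z_i$,
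  and bound the $q$-th power of $\max_i|\log Z_i-\E\log Z_i|$ by the sum of the
  $q$-th powers. Finally, given the other fields,
  \begin{align*}
    \E\left[\frac{z_k(x,y)}{\bar z}\right]
    \ge\E\left[\frac{\bar z}{z_k(x,y)}\right]^{-1}\ge(K_2K_{-2})^{-1/2}.
  \end{align*}
  Integrating against $g\,\ud\nu_k$ gives~(iv).
\end{proof}

\begin{lemma}\label{L:Exist}
  For each $\lambda$, $t^{-1}\log U(t)$ converges a.s.\ and in $L^1$ to a
  constant that does not depend on $\mu$.
\end{lemma}
\begin{proof}
  We may assume $\mu(M)=1$. Then $U(k)$ is a chain of length $k$ whose fields
  are the partition functions of bridges of duration one. These are regular
  by~\eqref{E:FK}, the end of Section~\ref{S:Prelim}, and
  Lemma~\ref{L:Negative}. Let $b_k(\mu)=\E\log U(k)$. Deleting $z_1$ and using
  $c\le G(1,\cdot,\cdot)\le C$, we get $|b_k(\mu)-b_k(\mu')|\le C$ for all
  probability measures $\mu,\mu'$. By the Markov property,
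  $b_{j+k}(\mu)=b_j(\mu)+\E b_k(\pi_j)$. Hence $b_k(\mu)$ is additive up to a
  bounded error, and $b_k(\mu)/k$ has a limit independent of $\mu$.
  Lemma~\ref{L:Chain}(ii) with $q=4$ gives convergence along the integers. On
  $[k,k+1]$, the ratio $U(t)/U(k)$ is a positive martingale. By Doob's
  inequality for this ratio and its reciprocal, the supremum of
  $|\log(U(t)/U(k))|$ over the interval is bounded in $L^2$, uniformly in $k$.
  This gives convergence along all $t$.
\end{proof}

\section{Comparison with the flat model}\label{S:Compare}

We begin with $\R^d$ and the covariance $\kappa|x-y|^{-\beta}$. Let $z_k^*(x,y)$
be the partition function of the Brownian bridge from $x$ to $y$ over $[k-1,k]$.
The law of the noise is invariant under time-dependent translations of space.
Hence the law of $z_k^*(x,y)$ does not depend on $(x,y)$, and $z_k^*$ is
regular. Let $P_\mu^*$ be the law of the skeleton of Brownian motion started
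from a probability measure $\mu$, and put
\begin{align*}
  Z_\tau^*(\mu;A)\coloneqq\int_A\prod_{k=1}^\tau z_k^*(x_{k-1},x_k)\,\ud P^*_\mu,
  \qquad a(\tau)\coloneqq\E\log Z_\tau^*(\delta_0).
\end{align*}
We omit $A$ when there is no constraint. By Jensen's inequality, $a$ is
non-increasing, $-C\tau\le a(\tau)\le0$, and $\E\log Z^*_\tau(\mu)\ge a(\tau)$
for every $\mu$. By the Markov property $a$ is then superadditive, so that
\begin{align}\label{E:gamma0}
  \gamma_0^*\coloneqq\lim_{\tau\to\infty}\frac{a(\tau)}\tau
  =\sup_{\tau\ge1}\frac{a(\tau)}\tau .
\end{align}

\begin{lemma}\label{L:Flat}
  Fix $\eta\in(0,1/2)$. For all integers $\tau\ge1$, all $r\ge2$, and all
  probability measures $\mu$ on the unit ball,
  \begin{gather}
    \E\log Z_\tau^*(\mu)\le a(\tau)+C\le\gamma_0^*\tau+C,\label{E:Flat1}\\
    \E\log Z_\tau^*\Big(\mu;\max_k|x_k|\ge r\Big)
    \le\gamma_0^*\tau-\frac{r^2}{8d\tau}+C\tau^{1/2+\eta},\label{E:Flat2}\\
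    a(\tau)\ge\gamma_0^*\tau-C\tau^{1/2+\eta}.\label{E:Flat3}
  \end{gather}
\end{lemma}
\begin{proof}
  Delete $z_1^*$ and use $\int p(1,y-x)\mu(\ud x)\le Cp(2,y)$. The resulting
  chain has the law of $CZ^*_{\tau+1}(\delta_0)$ with its first two factors
  deleted. By Lemma~\ref{L:Chain}(i), $\E\log Z^*_\tau(\mu)\le a(\tau+1)+C$,
  which proves~\eqref{E:Flat1}.

  Let $b=r/(2\sqrt d)$. If $\max_k|x_k|\ge r$, then $e\cdot(x_k-x_0)\ge b$ for
  some $k\le\tau$ and some signed coordinate vector $e$. The indicator of this
  event is at most $\exp(\theta e\cdot(x_k-x_0)-\theta b)$, where
  $\theta=b/\tau$. By Girsanov's theorem, the weight
  $\exp(\theta e\cdot(x_k-x_0)-k\theta^2/2)$ adds the drift $\theta e$ up to
  time $k$. This does not change the law of the partition function, by the
  invariance of the noise. Each of the $2d\tau$ weighted chains therefore has
  mean logarithm at most $\gamma_0^*\tau+C-b^2/(2\tau)$. Now
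  Lemma~\ref{L:Chain}(iii) with large $q$ gives~\eqref{E:Flat2}.

  Next, cut the ball of radius $\tau^2$ into $O(\tau^{2d})$ cells of diameter at
  most one, and split $Z^*_{2\tau}(\delta_0)$ according to the position of
  $x_\tau$. By the Markov property and~\eqref{E:Flat1}, each cell gives a chain
  with mean logarithm at most $2a(\tau)+C$. The same holds for the part
  $|x_\tau|>\tau^2$, whose mean is at most $Ce^{-\tau^3/C}$.
  Lemma~\ref{L:Chain}(iii) yields $a(2\tau)\le2a(\tau)+C\tau^{1/2+\eta}$. Since
  $\gamma_0^*\tau=\lim_j2^{-j}a(2^j\tau)$, iteration proves~\eqref{E:Flat3}.
\end{proof}

We return to the manifold and set
\begin{align*}
  L\coloneqq\lambda^{\frac2{2-\beta}},\qquad\text{so that}\qquad
  L^2=\lambda^{\frac4{2-\beta}}\quad\text{and}\quad L^{2-\beta}=\lambda^2 .
\end{align*}
Multiply distances by $L$ and times by $L^2$, and call the dilated manifold
$M_L$. Equation~\eqref{E:PAM} becomes the PAM on $M_L$ with noise level one and
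covariance
\begin{align}\label{E:fL}
  L^{-\beta}f(x,y)=\kappa\dist_{M_L}(x,y)^{-\beta}+L^{-\beta}F(x,y).
\end{align}
\textit{Until the end of Section~\ref{S:Main}, and in Appendix~\ref{A:Step},
distances and times refer to $M_L$, balls are closed, and $L$ is large.} Terms
$o(\cdot)$ refer to $L\to\infty$ and are uniform in all other variables.

Let $\ell\coloneqq\sqrt L$. A pair $(x,y)$ is \textit{admissible} if
$\dist(x,y)\le\ell$, and a skeleton is admissible if all its steps are. For an
admissible pair, let $z_k(x,y)$ be the partition function, with
covariance~\eqref{E:fL}, of the bridge from $x$ to $y$ over $[k-1,k]$,
restricted to the paths that stay in $B(x,3\ell)$. Let $P_\mu$ be the law of the
skeleton of Brownian motion on $M_L$. For a set $A$ of admissible skeletons, put
\begin{align*}
  Z_\tau(\mu;A)\coloneqq\int_A\prod_{k=1}^\tau z_k(x_{k-1},x_k)\,\ud P_\mu .
\end{align*}

In the next two statements, $c_0>0$ is a small constant,
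\begin{align*}
  o\in M_L,\qquad\ell\le r\le c_0L,\qquad\varepsilon\coloneqq(r/L)^2,
\end{align*}
and $B(o,4r)$ is identified with a ball of $\R^d$ by normal coordinates.

\begin{lemma}\label{L:Step}
  The fields $z_k$ are regular, with bounds independent of $L$. For every
  probability measure $\nu$ on the admissible pairs in $B(o,r)^2$,
  \begin{align*}
    \left|\E\log\int z_k\,\ud\nu-\E\log\int z_k^*\,\ud\nu
    +\frac{m(o)}{2L^\beta}\right|
    \le C\varepsilon\int\left(1+|x-y|^2\right)\ud\nu+o(L^{-\beta}).
  \end{align*}
\end{lemma}

This lemma is proved in Appendix~\ref{A:Step}. Its error depends on the size of
the step, and we now show that these errors can be summed.

\begin{proposition}\label{P:Compare}
  Let $\tau\ge1$ and let $\mu$ be a probability measure on $B(o,1)$. Let $A$ be
  a Borel set of admissible skeletons in $B(o,r)$ with $P^*_\mu(A)>0$, and put
  $\Phi^*\coloneqq\E\log Z_\tau^*(\mu;A)\le0$. Then
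  \begin{align*}
    \left|\E\log Z_\tau(\mu;A)-\Phi^*+\frac{\tau\,m(o)}{2L^\beta}\right|
    \le C\varepsilon\left(\tau+|\Phi^*|\right)+o(\tau L^{-\beta}).
  \end{align*}
\end{proposition}
\begin{proof}
  Let $\cE(x)\coloneqq\sum_{k=1}^\tau(1+|x_k-x_{k-1}|^2)$. By~\eqref{E:Local}
  and~\eqref{E:Chart}, we have $\ud P_\mu=e^\Theta\ud P^*_\mu$ on $A$, with
  $|\Theta|\le C\varepsilon\cE\le\cE/8$ if $c_0$ is small. For $\theta\in[0,1]$,
  let $\zeta_k$ equal $z_k$ with probability $\theta$ and $z_k^*$ otherwise. The
  choices are independent of each other and of the noises. The fields $\zeta_k$
  are independent and regular, uniformly in $\theta$. Define
  \begin{align*}
    \Phi(\theta)\coloneqq\E\log\int_Ae^{\theta\Theta}
    \prod_{k=1}^\tau\zeta_k(x_{k-1},x_k)\,\ud P^*_\mu ,
  \end{align*}
  so that $\Phi(0)=\Phi^*$ and $\Phi(1)=\E\log Z_\tau(\mu;A)$. Let
  $\langle\cdot\rangle$ and $\nu_k$ refer to this chain. Differentiating both
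  the weight and the law of the choices, and using~\eqref{E:Delete}, we find
  \begin{align*}
    \Phi'(\theta)=\E\langle\Theta\rangle+\sum_{k=1}^\tau
    \E\left[\log\int z_k\,\ud\nu_k-\log\int z_k^*\,\ud\nu_k\right].
  \end{align*}
  Apply Lemma~\ref{L:Step} conditionally on $\nu_k$, and then
  Lemma~\ref{L:Chain}(iv), to get
  \begin{align}\label{E:Deriv}
    \left|\Phi'(\theta)+\frac{\tau\,m(o)}{2L^\beta}\right|
    \le C\varepsilon\,\E\langle\cE\rangle+o(\tau L^{-\beta}).
  \end{align}
  Since $\E\zeta_k\le1$, two applications of Jensen's inequality give
  \begin{align*}
    \tfrac18\E\langle\cE\rangle\le\E\log\big\langle e^{\cE/8}\big\rangle
    \le\log\int e^{\cE/4}\ud P_\mu^*-\Phi(\theta)
    =C_1\tau-\Phi(\theta)\eqqcolon Y(\theta),
  \end{align*}
  where $C_1$ depends only on $d$. By~\eqref{E:Deriv}, $|Y'|\le C(Y+\tau)$.
  Gronwall's lemma gives $Y(\theta)\le C(\tau+|\Phi^*|)$ on $[0,1]$. It remains
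  to insert this bound in~\eqref{E:Deriv} and integrate.
\end{proof}

\section{Proof of Theorem~\ref{T:Main}}\label{S:Main}

Fix $\delta\in(0,1/2)$ and set
\begin{align*}
  \tau\coloneqq\lfloor L^{1-\delta}\rfloor,\qquad
  S\coloneqq\tau L^{-\beta},\qquad r_j\coloneqq2^jL^{3/4}.
\end{align*}
We take $\eta$ in Lemma~\ref{L:Flat} so small that $\tau^{1/2+\eta}\le\sqrt L$.
Lemma~\ref{L:Chain}(iii) will be applied to polynomially many chains in $L$,
with $q$ so large that its error is $O(\sqrt L)$. For a finite measure $\mu$ on
$M_L$, let $\cZ(\mu)$ be the total mass at time $\tau$ of the solution started
from $\mu$.

\begin{proposition}\label{P:Block}
  There is a deterministic $R=O(\sqrt L)+o(S)$, $R\ge1$, with the following
  properties.
  \begin{enumerate}
    \item[(i)] If $\mu$ is a probability measure and $m\ge b$ on its support,
      then
      \begin{align*}
        \Norm{\left(\log\cZ(\mu)-\gamma_0^*\tau+Sb/2\right)^+}_2\le R.
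      \end{align*}
    \item[(ii)] Let $o\in M_L$ and let $e$ be a unit tangent vector at $o$. Let
      $\cZ_{o,e}$ be the mass that the solution started from $\delta_o$ gives at
      time $\tau$ to the sector $\{\exp_ov:|v|\le r_0,\ v\cdot e\ge|v|/2\}$.
      Then
      \begin{align*}
        \Norm{\left(\log\cZ_{o,e}-\gamma_0^*\tau+S\,m(o)/2\right)^-}_2\le R.
      \end{align*}
  \end{enumerate}
\end{proposition}
\begin{proof}
  (i) We may assume $\min m\le b\le\max m$. Cut the support of $\mu$ into
  $O(L^d)$ cells $D$ of diameter at most one. Pick $o\in D$, and let $\mu_D$ be
  the normalized restriction of $\mu$ to $D$. Let $J$ be the largest integer
  with $r_J\le c_0L$. Let $A_j$ consist of the admissible skeletons for which
  $\max_k\dist(o,x_k)$ lies in $[0,r_0]$ if $j=0$, and in $(r_{j-1},r_j]$ if
  $1\le j\le J$. Cells and sets of measure zero are omitted.

  A path that is not counted in $\sum_jZ_\tau(\mu_D;A_j)$ either moves by more
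  than $\ell$ within a unit of time, or leaves $B(o,r_J)$. By~\eqref{E:Gauss}
  this has probability at most $C\tau e^{-L/C}+Ce^{-L^2/(C\tau)}$. Hence
  \begin{align}\label{E:Split}
    \cZ(\mu)\le\sum_{D,j}Z_\tau(\mu_D;A_j)+Y,\qquad
    Y\ge0,\quad\E Y\le Ce^{-L/C}.
  \end{align}

  We apply Proposition~\ref{P:Compare} with $r=r_j$. It gives
  \begin{align*}
    \E\log Z_\tau(\mu_D;A_j)+Sb/2
    \le(1-C\varepsilon)\Phi^*+C\varepsilon\tau+o(S),
  \end{align*}
  where $C\varepsilon\le1/2$ if $c_0$ is small. For $j=0$ we have
  $\Phi^*\le\gamma_0^*\tau+C$ by~\eqref{E:Flat1}, and
  $\varepsilon\tau\le\sqrt L$. For $j\ge1$ we have
  $\Phi^*\le\gamma_0^*\tau-cr_j^2/\tau+C\sqrt L$ by~\eqref{E:Flat2}. The term
  $-cr_j^2/\tau$ absorbs every fixed multiple of
  $\varepsilon\tau=r_j^2\tau/L^2$, because $\tau=o(L)$. In both cases
  \begin{align*}
    \E\log Z_\tau(\mu_D;A_j)\le\gamma_0^*\tau-Sb/2+C\sqrt L+o(S).
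  \end{align*}
  By Lemma~\ref{L:Chain}(iii), the sum in~\eqref{E:Split} satisfies the required
  bound. Adding $Y$ increases the positive part in~(i) by at most
  $\log(1+e^{C\tau}Y)$, and
  \begin{align}\label{E:Rest}
    \Norm{\log\left(1+e^{C\tau}Y\right)}_2^2\le e^{C\tau}\E Y\longrightarrow0 .
  \end{align}

  (ii) Let $A_e$ be the set of skeletons in $\R^d$ with $\max_k|x_k|\le r_0$,
  $\max_k|x_k-x_{k-1}|\le\ell/2$ and $x_\tau\cdot e\ge|x_\tau|/2$. All skeletons
  are covered by a bounded number of rotated copies of $A_e$ together with the
  two sets
  \begin{align*}
    \Big\{\max_k|x_k|\ge r_0\Big\}\qquad\text{and}\qquad
    \Big\{\max_k|x_k-x_{k-1}|>\ell/2\Big\}.
  \end{align*}
  By~\eqref{E:Flat3} and Lemma~\ref{L:Chain}(iii), one set $A$ of this cover
  satisfies $\E\log Z^*_\tau(\delta_0;A)\ge\gamma_0^*\tau-C\sqrt L$. For the two
  displayed sets, this mean is at most $\gamma_0^*\tau-cL^{1/2+\delta}$
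  by~\eqref{E:Flat2}, and at most $-cL$ by Jensen's inequality, respectively. So
  $A$ is a copy of $A_e$, and by isotropy we may take $A=A_e$.

  In normal coordinates at $o$, the skeletons of $A_e$ are admissible, and
  $\cZ_{o,e}\ge Z_\tau(\delta_o;A_e)$. Now apply Proposition~\ref{P:Compare}
  with $r=r_0$, noting that $\varepsilon(\tau+|\Phi^*|)\le C\sqrt L$, and then
  Lemma~\ref{L:Chain}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
  Write $m_0=\min m$ and $g_0=\gamma_0^*\tau-Sm_0/2$. In the rescaled time, the
  growth rate of the total mass over a period $\tau$ is
  $g\coloneqq\tau L^{-2}\gamma_0(\lambda)$. The proof has three steps.

  \medskip\noindent\textbf{Step 1.~The Lyapunov exponent.~}
  Proposition~\ref{P:Block}(i), the Markov property and Lemma~\ref{L:Exist} give
  $g\le g_0+R$.

  For the lower bound, let $x_*$ be a minimizer of $m$ and let $B=B(x_*,3r_0)$.
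  Given $o\in B$, put $D=\dist(o,x_*)$ and let $e$ point from $o$ towards $x_*$
  (any $e$ will do if $o=x_*$). We claim that the sector of
  Proposition~\ref{P:Block}(ii) lies in $B$. This is clear if $D\le2r_0$. Since
  $r_0=o(L)$, the Hessian of $\frac12\dist(\cdot,x_*)^2$ is at most $2$ on
  $B(x_*,4r_0)$. So for $D\ge2r_0$ and $\exp_ov$ in the sector,
  \begin{align*}
    \dist(\exp_ov,x_*)^2\le D^2-2D\,v\cdot e+2|v|^2\le D^2-|v|(D-2|v|)\le D^2,
  \end{align*}
  which proves the claim. Also, $m=m_0+o(1)$ on $B$.

  By Jensen's inequality, for every probability measure on $B$ taken as initial
  condition, the logarithm of the mass in $B$ at time $\tau$ has mean at least
  $g_0-R-o(S)$. Discarding the mass outside $B$ at each multiple of $\tau$ and
  iterating, we obtain $g\ge g_0-R-o(S)$. After enlarging $R$,
  \begin{align}\label{E:g}
    |g-g_0|\le R.
  \end{align}
  Multiplying by $L^2/\tau$ gives
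  \begin{align*}
    \gamma_0(\lambda)=\gamma_0^*L^2-\tfrac12\lambda^2m_0
    +O\big(L^{3/2+\delta}\big)+o(\lambda^2).
  \end{align*}
  As $\delta$ is arbitrary, this proves the statement for $\beta\ge1/2$. From
  now on let $\beta<1/2$ and $\delta<1/2-\beta$. Then
  $L^{3/2+\delta}=o(\lambda^2)$, which proves~\eqref{E:Main}. Moreover
  $S\to\infty$ and $R=o(S)$.

  \medskip\noindent\textbf{Step 2.~The minima are rarely empty.~}
  Choose $\sigma>0$ such that the sets $M^j\coloneqq\{m<m_0+j\sigma\}$ satisfy
  $M^6\subset\cN$. Fix $s\in[0,\tau)$ and let $t_k=s+k\tau$. Write $\E_k$ for
  the conditional expectation given the noise up to time $t_k$. Conditionally,
  $\xi_k\coloneqq\log(U(t_{k+1})/U(t_k))$ has the law of $\log\cZ(\pi_{t_k})$.
  Call $k$ \textit{good} if
  \begin{align*}
    \pi_{t_k}(M^1)\ge e^{-\sigma S},
  \end{align*}
  and \textit{bad} otherwise.

  We always have $\E_k\xi_k\le g_0+R$. If $k$ is bad, split $\pi_{t_k}$ into its
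  restrictions to $M^1$ and to the complement of $M^1$.
  Proposition~\ref{P:Block}(i), applied to both parts, gives
  \begin{align*}
    \E_k\xi_k\le g_0-\sigma S/2+2R+\log2 .
  \end{align*}
  By Proposition~\ref{P:Block} and Jensen's inequality, $\E_k\xi_k^2$ is bounded
  uniformly in $k$. The strong law for martingale differences and
  Lemma~\ref{L:Exist} then show that the Ces\`aro means of $\E_k\xi_k$ converge
  a.s.\ to $g$. In view of~\eqref{E:g}, the bad indices have upper density at
  most $8R/(\sigma S)=o(1)$, almost surely.

  \medskip\noindent\textbf{Step 3.~The minima take over.~}
  Let $k$ be good, and condition on the noise up to time $t_k$. Keeping only the
  mass in $M^1$, and using Jensen's inequality and
  Proposition~\ref{P:Block}(ii), we get
  \begin{align*}
    \xi_k\ge g_0-\tfrac32\sigma S-E_1,\qquad E_1\ge0,\quad\E_kE_1\le R .
  \end{align*}
  The mass outside $\cN$ at time $t_{k+1}$ comes from paths that are outside
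  $M^5$ at time $t_k$, and from paths that go from $M^5$ to the complement of
  $M^6$. The latter travel a distance at least $cL$, so by~\eqref{E:Gauss} their
  contribution has conditional mean at most $Ce^{-L/C}U(t_k)$. By
  Proposition~\ref{P:Block}(i) and~\eqref{E:Rest},
  \begin{align*}
    \xi_k+\log\pi_{t_{k+1}}(M\setminus\cN)\le g_0-\tfrac52\sigma S+E_2,
    \qquad E_2\ge0,\quad\E_kE_2\le2R .
  \end{align*}
  Therefore $\pi_{t_{k+1}}(M\setminus\cN)\le\min(1,e^{-\sigma S+E_1+E_2})$, and
  Markov's inequality yields
  \begin{align*}
    \E_k\,\pi_{t_{k+1}}(M\setminus\cN)\le e^{-\sigma S/2}+\frac{6R}{\sigma S}.
  \end{align*}
  Combining this with Step~2 and the strong law for martingale differences,
  \begin{align*}
    \limsup_{K\to\infty}\frac1K\sum_{k<K}\pi_{s+k\tau}(M\setminus\cN)
    \le\epsilon(\lambda)\coloneqq e^{-\sigma S/2}+\frac{14R}{\sigma S}
    \qquad\text{a.s.}
  \end{align*}
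  By Fubini's theorem, this holds a.s.\ for almost every $s\in[0,\tau)$.
  Integrating in $s$ with the reverse Fatou lemma proves part~(2).
\end{proof}

\section{Moments and the location of the peaks}\label{S:Moments}

We return to the original units on $M$ and keep the notation
$L=\lambda^{2/(2-\beta)}$. On $L^2(M^n)$ consider the operators, defined by
their quadratic forms,
\begin{align*}
  H_n\coloneqq-\tfrac12\Delta-\lambda^2\sum_{i<j}f(x_i,x_j),\qquad
  \widetilde H_n\coloneqq-\tfrac12\Delta
  -\lambda^2\kappa\sum_{i<j}\dist(x_i,x_j)^{-\beta}.
\end{align*}
As in~\eqref{E:FK}, the $n$-point function is
$\E\prod_iu(t,x_i)=(e^{-tH_n}\mu^{\otimes n})(x)$. The potential is in the Kato
class. Hence $e^{-tH_n}$ has a bounded positive kernel, the spectrum is
discrete, and the lowest eigenvalue is simple with an eigenfunction $\Psi>0$,
$\Norm\Psi_2=1$. It follows that $\gamma_n(\lambda)=-\inf\operatorname{spec}H_n$,
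and that the limit in~\eqref{E:Peaks} equals
\begin{align}\label{E:Ratio}
  \int_{\{x_1\notin\cN\}}\Psi\Big/\int_{M^n}\Psi .
\end{align}

For the flat problem, let $Y_n=\{y\in(\R^d)^n:\sum_iy_i=0\}$ and
$V(y)=\kappa\sum_{i<j}|y_i-y_j|^{-\beta}$. Set $\gamma_1^*=0$ and
\begin{align}\label{E:gamman}
  h_n\coloneqq-\tfrac12\Delta-V\ \text{ on }L^2(Y_n),\qquad
  \gamma_n^*\coloneqq-\inf\operatorname{spec}h_n .
\end{align}

\begin{lemma}\label{L:Bind}
  We have $\gamma_n^*>\gamma_k^*+\gamma^*_{n-k}$ for $1\le k<n$. The number
  $-\gamma_n^*$ is a simple isolated eigenvalue of $h_n$. Its normalized
  positive eigenfunction $\varphi_n$ is $O(d)$-invariant, and
  $e^{c|y|}\varphi_n\in H^1$ for some $c>0$.
\end{lemma}
\begin{proof}
  We use induction on $n$. Decompose $Y_n=Y_k\oplus Y_{n-k}\oplus\R^d$
  orthogonally, and test $h_n$ with
  $\varphi_k\otimes\varphi_{n-k}\otimes r^{-d/2}\chi(\cdot/r)$, where $\chi$ is
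  a normalized bump function. For large $r$ the energy is at most
  $-\gamma_k^*-\gamma^*_{n-k}+Cr^{-2}-cr^{-\beta}$. Since $\beta<2$, this gives
  the strict inequality. By the HVZ theorem, the essential spectrum of $h_n$
  starts at $-\max_k(\gamma_k^*+\gamma_{n-k}^*)$, and eigenfunctions below it
  decay exponentially in $H^1$; see~\cite{Agm82}. The ground state is unique and
  positive, hence $O(d)$-invariant.
\end{proof}

The next lemma shows that curvature changes the ground state energy of
$\widetilde H_n$ by a bounded amount only. For $x\in M^n$, let
$\diam x=\max_{i,j}\dist(x_i,x_j)$.

\begin{lemma}\label{L:Tube}
  For every small $a>0$ there are $c,C>0$ such that for large $\lambda$, in the
  sense of forms,
  \begin{align}\label{E:Form}
    \widetilde H_n+\gamma_n^*L^2\ge cL^2\,1_{\{\diam x>a\}}-C .
  \end{align}
  Conversely, for every open ball $B\subset M$ there is a constant $C$ and, for
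  large $\lambda$, a normalized $\psi$ supported in $B^n$ with
  $\langle\psi,\widetilde H_n\psi\rangle\le-\gamma_n^*L^2+C$.
\end{lemma}
\begin{proof}
  The case $n=1$ is trivial, and we argue by induction.

  \medskip\noindent\textbf{Step 1.~Coordinates near the diagonal.~}
  For small $a$, the map
  \begin{align*}
    (o,y)\mapsto(\exp_oy_1,\dots,\exp_oy_n),\qquad
    y_i\in T_oM,\quad\textstyle\sum_iy_i=0,\quad|y|<a/2,
  \end{align*}
  parametrizes a tubular neighborhood $T_a$ of the diagonal, on which
  $\diam\le a$. Let $v$ be a variation of $o$ and $w_i$ the covariant variation
  of $y_i$. By the Jacobi equation, the variation of $\exp_oy_i$ is the parallel
  transport of $v+w_i+O(|y|^2(|v|+|w|))$. Since $\sum_iw_i=0$, the metric of
  $M^n$ equals $(1+O(|y|^2))(n|v|^2+|w|^2)$. Together with~\eqref{E:Chart}, this
  shows that for $\psi$ supported in $T_a$,
  \begin{align}\label{E:TubeForm}
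    \begin{aligned}
      \langle\psi,(\widetilde H_n+\gamma_n^*L^2)\psi\rangle
      ={}&\int\left[\tfrac12|\nabla\psi|^2
        +(\gamma_n^*L^2-\lambda^2V)\psi^2\right]\\
      &+O\left(\int|y|^2\left[|\nabla\psi|^2+(L^2+\lambda^2V)\psi^2\right]\right).
    \end{aligned}
  \end{align}
  On the right, the gradient and the volume are those of the metric
  $n|v|^2+|w|^2$.

  For the converse statement take $\psi=\chi_1(o)\chi_2(|y|)\varphi_n(Ly)$, with
  fixed cutoffs of small support and $\chi_2=1$ near $0$. By $O(d)$-invariance,
  $\psi$ is well defined and its horizontal derivative falls only on $\chi_1$.
  Since $\lambda^2V(y/L)=L^2V(y)$ and $\varphi_n$ decays exponentially,
  \eqref{E:TubeForm} is $O(\Norm\psi_2^2)$, as required.

  \medskip\noindent\textbf{Step 2.~Lower bound near the diagonal.~}
  For small $a$, the horizontal part of the gradient contributes nonnegatively
  to~\eqref{E:TubeForm}, and we drop it. In each fiber we replace $y$ by $y/L$.
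  What remains is bounded below by $L^2$ times
  \begin{align*}
    \langle\psi,(h_n+\gamma_n^*)\psi\rangle-Q(\psi),\qquad
    Q(\psi)\coloneqq C\int_{Y_n}\min\left(\frac{|y|^2}{L^2},a^2\right)
    \left[|\nabla\psi|^2+(1+V)\psi^2\right],
  \end{align*}
  where $C$ does not depend on $a$. Write $\psi=s\varphi_n+\psi^\perp$ with
  $\psi^\perp\perp\varphi_n$. The spectral gap and the form-boundedness of $V$
  give $\langle\psi,(h_n+\gamma_n^*)\psi\rangle\ge c\|\psi^\perp\|_{H^1}^2$,
  whereas
  \begin{align*}
    Q(\psi)\le2s^2Q(\varphi_n)+2Q(\psi^\perp)
    \le CL^{-2}s^2+Ca^2\|\psi^\perp\|_{H^1}^2 .
  \end{align*}
  Thus, for small $a$, we have $\widetilde H_n+\gamma_n^*L^2\ge-C$ on functions
  supported in $T_a$.

  \medskip\noindent\textbf{Step 3.~Lower bound away from the diagonal.~}
  The compact set $M^n\setminus T_a$ is covered by finitely many open sets, on
  each of which the points split into two fixed groups, of sizes $k$ and $n-k$,
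  at distance at least $c$ from each other. On functions supported in such a
  set, the induction hypothesis gives
  \begin{align*}
    \widetilde H_n+\gamma_n^*L^2
    \ge(\gamma_n^*-\gamma_k^*-\gamma_{n-k}^*)L^2-C\lambda^2\ge cL^2,
  \end{align*}
  by Lemma~\ref{L:Bind} and $\lambda^2=o(L^2)$. Choose smooth functions $\chi_j$
  with $\sum_j\chi_j^2=1$, subordinate to these sets and $T_a$. The IMS formula
  $\widetilde H_n=\sum_j\chi_j\widetilde H_n\chi_j-\frac12\sum_j|\nabla\chi_j|^2$
  now gives~\eqref{E:Form}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Moments}]
  Let $b=n(n-1)/2$ and $\sigma>0$. We have
  $H_n=\widetilde H_n-\lambda^2\sum_{i<j}F(x_i,x_j)$. If $a$ is small, the sum
  is within $\sigma$ of $b\,m(x_1)$ on $\{\diam x\le a\}$. Elsewhere it is
  bounded, and $cL^2$ dominates $C\lambda^2$. Use the two parts of
  Lemma~\ref{L:Tube}, the second with a small ball around a maximizer of $m$.
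  For large $\lambda$ we obtain
  \begin{align*}
    H_n+\gamma_n^*L^2\ge-\lambda^2\left(b\,m(x_1)+2\sigma\right)
    \quad\text{and}\quad
    \gamma_n(\lambda)\ge\gamma_n^*L^2+\lambda^2\left(b\max m-2\sigma\right).
  \end{align*}
  This proves~\eqref{E:Moments}. It also shows that
  \begin{align}\label{E:Barrier}
    H_n+\gamma_n(\lambda)\ge\lambda^2\left(b\,(\max m-m(x_1))-4\sigma\right).
  \end{align}

  Let $\chi:M\to[0,1]$ be smooth, equal to $0$ near the maximizers of $m$ and to
  $1$ outside $\cN$. For small $\sigma$, the right side of~\eqref{E:Barrier} is
  at least $c\lambda^2$ where $\chi(x_1)\ne0$. Put
  $w=e^{\theta\lambda\chi(x_1)}-1$. The eigenvalue equation gives
  \begin{align*}
    c\lambda^2\int w^2\Psi^2\le\langle w\Psi,(H_n+\gamma_n(\lambda))w\Psi\rangle
    =\tfrac12\int|\nabla w|^2\Psi^2\le C\theta^2\lambda^2\int(1+w^2)\Psi^2 .
  \end{align*}
  For a small fixed $\theta>0$ we get $\int w^2\Psi^2\le1$. So the numerator
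  in~\eqref{E:Ratio} is at most $Ce^{-\theta\lambda}$.

  For the denominator, note that $H_n+\frac14\Delta$ is one half of the operator
  $H_n$ at noise level $\sqrt2\lambda$. Therefore
  $\frac14\Norm{\nabla\Psi}_2^2\le\frac12\gamma_n(\sqrt2\lambda)-\gamma_n(\lambda)\le CL^2$.
  Nash's inequality on $M^n$ yields $\int\Psi\ge cL^{-nd/2}$, and
  \eqref{E:Peaks} follows.
\end{proof}

\section{The Robin mass on surfaces}\label{S:Surface}

\begin{proof}[Proof of Theorem~\ref{T:Surface}]
  Let $(\sigma_j,\phi_j)$ be the eigenvalues and orthonormal eigenfunctions of
  $-\Delta$. Wang, Wyman and Xi~\cite{WWX23} proved that if the function
  $s\mapsto\sum_{\sigma_j\le s}\phi_j(x)^2$ is the same for all points $x$ of a
  closed surface, then the isometry group acts transitively. This function is
  determined by $t\mapsto G(2t,x,x)=\sum_je^{-t\sigma_j}\phi_j(x)^2$. The
  homogeneous closed surfaces are the round spheres, the round projective planes
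  and the flat tori. Under our hypothesis there are thus two points $x,x'$ for
  which
  \begin{align*}
    g(t)\coloneqq G(2t,x,x)-G(2t,x',x')
  \end{align*}
  is not identically zero. By~\eqref{E:Local} with $d=2$, $g$ is bounded near
  $0$, and it decays exponentially at infinity. By~\eqref{E:m},
  \begin{align*}
    \Gamma(\alpha)\left(m(x)-m(x')\right)=\int_0^\infty t^{\alpha-1}g(t)\,\ud t .
  \end{align*}
  The right side is holomorphic for $\operatorname{Re}\alpha>0$. It is not
  identically zero, because the Mellin transform is injective. So it has
  finitely many zeros in $[a,1]$ for each $a>0$. The last assertion follows from
  Theorems~\ref{T:Main} and~\ref{T:Moments}, since $\beta<1/2$ means
  $\alpha>3/4$ when $d=2$.
\end{proof}

We close with three examples of the geometry contained in $m$.

\begin{example}[Hyperbolic surfaces]
  Let $M$ be the quotient of the hyperbolic plane $\mathbb H$ by the deck group
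  $\pi_1(M)$. Summing the heat kernel of $\mathbb H$ over this group
  in~\eqref{E:m} gives
  \begin{align*}
    m(x)=\mathrm{const}+\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}
    \Big(\sum_{g\in\pi_1(M)\setminus\{1\}}G_{\mathbb H}(2t,x,gx)
    -\frac1{|M|}\Big)\ud t .
  \end{align*}
  All points of $M$ look the same locally. The location of the solution is
  decided by the lengths of the geodesic loops through each point.
\end{example}

\begin{example}[Curvature]
  On a surface with Gaussian curvature $K$, one has
  $G(2t,x,x)=(4\pi t)^{-1}+K(x)/(12\pi)+O(t)$. By~\eqref{E:m}, $m$ converges
  uniformly to $(\rho-1)/|M|+K/(12\pi)$ as $\alpha\downarrow0$. For noise close
  to white, the peaks of Theorem~\ref{T:Moments} therefore lie near the points
  of maximal curvature.
\end{example}

\begin{example}[Flat tori]
  Here $m$ is constant, but it depends on the shape of the torus. Among flat
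  two-dimensional tori of a given area, the hexagonal torus is the unique
  minimizer of $G(t,x,x)$ for every $t$~\cite{Mon88}, and hence of $m$. Compare
  it with any other flat torus of the same area, and let $\lambda$ be large.
  Then the hexagonal torus has the smaller exponent $\gamma_n(\lambda)$ for any
  fixed $n\ge2$ and, if $\alpha>3/4$, the larger exponent $\gamma_0(\lambda)$.
\end{example}

\appendix

\section{Proof of Lemma~\ref{L:Step}}\label{A:Step}

\begin{proof}[Proof of Lemma~\ref{L:Step}]
  We work on $M_L$ over the time interval $[0,1]$ and drop the index $k$. Let
  $(x,y)$ be an admissible pair in $B(o,r)^2$, and put
  $B=B(x,3\ell)\subset B(o,4r)$.

  \medskip\noindent\textbf{Step 1.~A bound on chaos series.~}
  For times $0=s_0<\dots<s_{n+1}=1$ and points $x=w_0,w_1,\dots,w_{n+1}=y$ of
  $\R^d$, put
  \begin{align*}
    b_n\coloneqq\frac{\prod_{i=0}^np(s_{i+1}-s_i,w_{i+1}-w_i)}{p(1,y-x)},\qquad
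    \Lambda_n\coloneqq\sum_{i=0}^n\frac{|w_{i+1}-w_i|^2}{s_{i+1}-s_i}-|x-y|^2\ge0 .
  \end{align*}
  Thus $b_n$ is the $n$-time density of the Brownian bridge from $x$ to $y$, and
  $2^{-nd/2}b_ne^{\Lambda_n/4}$ is that of the bridge with doubled variance.

  Consider a chaos series for a noise whose covariance is bounded in absolute
  value by $K|w-w'|^{-\beta}$. Suppose that its kernels $g_n$ satisfy
  \begin{align}\label{E:Kernels}
    |g_n|\le A\,K^n\,b_ne^{\Lambda_n/4}.
  \end{align}
  The squared $L^2$ norm of the $n$-th term is then at most
  \begin{align*}
    \frac{A^2C^n}{n!}\,
    E\left[\left(\int_0^1|X_s-X_s'|^{-\beta}\ud s\right)^n\right],
  \end{align*}
  where $X,X'$ are independent bridges from $x$ to $y$ with doubled variance.
  The law of $X-X'$ does not depend on $(x,y)$, and the integral has exponential
  moments of every order. So the last display is at most $A^2$ times a sequence
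  that decays faster than any exponential in $n$. By hypercontractivity, the
  series has $L^q$ norm at most $C_{K,q}A$ for every $q$.

  By~\eqref{E:Local} and~\eqref{E:Chart}, the $n$-time density of the bridge on
  $M_L$, read in the chart at points of $B$, equals
  \begin{align}\label{E:Theta}
    b_ne^{\Theta_n},\qquad
    |\Theta_n|\le C\varepsilon\left(n+1+|x-y|^2+\Lambda_n\right).
  \end{align}
  We take $c_0$ so small that $C\varepsilon\le1/8$ here and below.

  \medskip\noindent\textbf{Step 2.~Regularity.~}
  Let $\hat z(x,y)\ge z(x,y)$ be the partition function of the unrestricted
  bridge when the noise is switched off outside $B$. Its kernels are the
  densities~\eqref{E:Theta} restricted to $B^n$. In this step only, use the
  chart with $o=x$ and $r=\ell$. Then $\varepsilon|x-y|^2\le1$, so
  \eqref{E:Kernels} holds with $A,K\le C$. The covariance~\eqref{E:fL} is
  bounded in absolute value by $C\dist^{-\beta}$. Hence all positive moments of
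  $\hat z(x,y)$ are bounded, uniformly in $L$, $x$ and $y$.

  Every point of $\partial B$ is at distance between $2\ell$ and $4\ell$ from
  $y$. By the strong Markov property at the exit time and~\eqref{E:Local}, the
  bridge leaves $B$ with probability at most
  \begin{align*}
    C\sup_{s\le1}\frac{p(s,2\ell)}{p(1,\ell)}\le Ce^{-L}.
  \end{align*}
  This probability equals $1-\E z=\E(\hat z-z)$. In particular $\E z\ge1/2$, and
  Lemma~\ref{L:Negative} shows that $z$ is regular. Interpolating between $L^1$
  and $L^3$, and using $\varepsilon\ge1/L$, we also get
  \begin{align}\label{E:Kill}
    \Norm{\hat z(x,y)-z(x,y)}_2\le Ce^{-L/C}\le C\varepsilon .
  \end{align}
  This step applies to any covariance that is bounded by $C\dist^{-\beta}$ on
  $B\times B$.

  \medskip\noindent\textbf{Step 3.~Changing the noise.~}
  By~\eqref{E:Chart} and~\eqref{E:fL}, for $w,w'\in B(o,4r)$,
  \begin{align*}
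    \frac{(1-C\varepsilon)\kappa}{|w-w'|^\beta}+c_-\le L^{-\beta}f(w,w')
    \le\frac{(1+C\varepsilon)\kappa}{|w-w'|^\beta}+c_+,
  \end{align*}
  where $c_-$ and $c_+$ are the minimum and maximum of $L^{-\beta}F$ on
  $B(o,4r)^2$. We have
  \begin{align}\label{E:cpm}
    |c_\pm-L^{-\beta}m(o)|\le C\varepsilon+o(L^{-\beta}).
  \end{align}
  Indeed, this follows from the uniform continuity of $F$ if
  $\varepsilon\le L^{-\beta}$, and from the boundedness of $F$ otherwise.

  Define $z_\pm$ like $z$, with the same restricted bridge on $M_L$, but with
  the noise of $z^*$ read in the chart and multiplied by
  $(1\pm C\varepsilon)^{1/2}$. By Step~2, the fields $z_\pm$ are regular and
  satisfy~\eqref{E:Kill}. Inequality~\eqref{E:Kahane} gives
  \begin{align}\label{E:Sandwich}
    \E\log\int z_+\,\ud\nu-\frac{c_+}2\le\E\log\int z\,\ud\nu
    \le\E\log\int z_-\,\ud\nu-\frac{c_-}2 .
  \end{align}

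  \medskip\noindent\textbf{Step 4.~Changing the bridge.~}
  We claim that
  \begin{align}\label{E:L2}
    \Norm{z_\pm(x,y)-z^*(x,y)}_2\le C\varepsilon\left(1+|x-y|^2\right).
  \end{align}
  By regularity we may assume $\varepsilon(1+|x-y|^2)\le1$. Let $\hat z_\pm$ and
  $\hat z^*$ be the partition functions of the unrestricted bridges with the
  noise switched off outside $B$. In the chart, $|x-y|\le1.1\ell$, and
  $\partial B$ is at Euclidean distance at least $1.8\ell$ from $y$. So the
  Euclidean bridge also leaves $B$ with probability at most $Ce^{-L/C}$. As
  in~\eqref{E:Kill}, both $z^*$ and $\hat z^*$ are within $C\varepsilon$ in
  $L^2$ of the partition function of the Euclidean bridge restricted to $B$. It
  therefore suffices to bound $\hat z_\pm-\hat z^*$.

  The $n$-th kernel of this difference is
  $b_n\left((1\pm C\varepsilon)^{n/2}e^{\Theta_n}-1\right)$ on $B^n$.
  By~\eqref{E:Theta} and the inequality $|e^s-1|\le|s|e^{|s|}$, it
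  satisfies~\eqref{E:Kernels} with $K\le C$ and $A=C\varepsilon(1+|x-y|^2)$.
  Step~1 now proves~\eqref{E:L2}.

  Finally, $|\log s-\log t|\le|s-t|(s^{-1}+t^{-1})$ for $s,t>0$. By regularity
  and Jensen's inequality, $\int z_\pm\,\ud\nu$ and $\int z^*\,\ud\nu$ have
  bounded moments of order $-2$. The Cauchy--Schwarz and Minkowski inequalities
  then turn~\eqref{E:L2} into
  \begin{align*}
    \left|\E\log\int z_\pm\,\ud\nu-\E\log\int z^*\,\ud\nu\right|
    \le C\varepsilon\int\left(1+|x-y|^2\right)\ud\nu .
  \end{align*}
  Together with~\eqref{E:cpm} and~\eqref{E:Sandwich}, this proves the lemma.
\end{proof}

\end{document}
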